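\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Bd}{\overline{Bd}}
\newcommand{\orb}{\operatorname{Orb}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Recurrence properties of direct sums of operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the $T\oplus T$ problem and the dense lineability problem for uniform, frequent, $\mathfrak U$-frequent and reiterative recurrence. We first show that reiterative recurrence and uniform recurrence pass to finite direct sums on arbitrary separable $F$-spaces, and that the corresponding sets of recurrent vectors contain a dense invariant subspace as soon as they are dense. We then show that both statements fail for the other two notions: there is a frequently recurrent operator $T$ on $c_0$ such that $T\oplus T$ is not $\mathfrak U$-frequently recurrent and no dense subspace consists of $\mathfrak U$-frequently recurrent vectors.
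\end{abstract}

\section{Introduction}

We want to know whether two vectors which come back `often' near their starting points can be made, after a small perturbation, to come back often at the same times. Questions of this kind have a long history in linear dynamics, for which we refer to the books \cite{BM} and \cite{GEP}.

Let $X$ be a separable $F$-space over $\K=\mathbb R$ or $\mathbb C$ and let $T$ be a continuous linear operator on $X$. We write $T^{\oplus q}$ for the direct sum of $q$ copies of $T$ and $\Z_+$ for the set of non-negative integers. Intervals are always intervals of integers. For $x\in X$ and $U\subset X$, we put $\orb(x,T)=\{T^nx:n\ge0\}$ and
\[
N(x,U)=\{n\ge 0:T^nx\in U\}.
\]
The size of a set $A\subset\Z_+$ is measured by its lower and upper densities
\[
\underline d(A)=\liminf_{n\to\infty}\frac{|A\cap[0,n]|}{n},\qquad
\overline d(A)=\limsup_{n\to\infty}\frac{|A\cap[0,n]|}{n},
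\]
or by its upper Banach density
\[
\Bd(A)=\lim_{L\to\infty}\frac{\alpha_L(A)}{L},\qquad\text{where }\ \alpha_L(A)=\max_{k\ge0}|A\cap[k,k+L[\,|.
\]
Since $\alpha_L(A)$ is subadditive in $L$, this limit exists and
\begin{equation}\label{inf}
\alpha_L(A)\ge \Bd(A)\,L\quad\text{for every }L\ge1.
\end{equation}
A subset of $\Z_+$ (or of $\Z$) is \emph{syndetic} if it meets every sufficiently long interval of $\Z_+$ (or of $\Z$).

\begin{definition}
Let $\A$ be a hereditarily upward family of subsets of $\Z_+$. A vector $x$ is \emph{$\A$-recurrent} if $N(x,U)\in\A$ for every neighbourhood $U$ of $x$, and $T$ is \emph{$\A$-recurrent} if such vectors are dense in $X$. We speak of
\begin{itemize}
\item \emph{uniform recurrence} for the family of syndetic sets;
\item \emph{frequent recurrence} for the family of sets with $\underline d(A)>0$;
\item \emph{$\mathfrak U$-frequent recurrence} for the family of sets with $\overline d(A)>0$;
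\item \emph{reiterative recurrence} for the family of sets with $\Bd(A)>0$.
\end{itemize}
The same terms are used for continuous self-maps of metric spaces.
\end{definition}

Each property in this list implies the next one. They were studied systematically by Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris \cite{BGLP}, as counterparts of the classification of hypercyclic operators by their return sets due to B\`es, Menet, Peris and Puig \cite{BMPP}; see \cite{LRY} for recent work on them. We are concerned with two problems which were raised by Grivaux, L\'opez-Mart\'inez and Peris \cite{GLP1,GLP2} (see also \cite{GL}).
\begin{enumerate}
\item[(P1)] If $T$ is $\A$-recurrent, is $T\oplus T$ also $\A$-recurrent?
\item[(P2)] If $T$ is $\A$-recurrent, is there a dense linear subspace consisting of $\A$-recurrent vectors?
\end{enumerate}

For hypercyclicity, the analogue of (P1) has a negative answer by a theorem of De la Rosa and Read \cite{DR}, whereas Ernst, Esser and Menet \cite{EEM} showed that $\mathfrak U$-frequent hypercyclicity and reiterative hypercyclicity do pass from $T$ to $T\oplus T$. For plain recurrence, that is, for the family of infinite sets, (P1) was asked by Costakis, Manoussos and Parissis \cite{CMP}. In that case, counterexamples to (P1) and (P2) were given in \cite{GLP1} and \cite{LM}, respectively.

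For the four families above, positive answers are known under additional assumptions. Grivaux and L\'opez-Mart\'inez \cite{GL} used invariant measures to answer (P1) for the three densities when $T$ is an adjoint operator on a separable dual Banach space, in particular when $X$ is reflexive, and for uniform recurrence on complex Hilbert spaces. Both answers are also positive if $T$ has a cyclic $\A$-recurrent vector \cite{GLP1,GLP2}. In the other direction, Bayart, Grivaux, Matheron and Menet \cite{BGMM} found two \emph{different} frequently hypercyclic operators whose direct sum is not $\mathfrak U$-frequently hypercyclic. To our knowledge, (P1) and (P2) have remained open in general for each of the four families. We settle all these cases.

In Section~\ref{sec:pos}, we prove that both answers are positive for reiterative recurrence and for uniform recurrence (Theorems~\ref{sums} and~\ref{lineable}). No compactness is assumed, the summands may be different, and for (P1) they need not be linear. The starting point is the argument by which reiteratively hypercyclic operators are shown to be topologically ergodic in \cite{BMPP}: return sets of positive upper Banach density have syndetic difference sets. We use it to line up long pieces of several orbits, and we deduce that a generic point of a countable product of reiteratively transitive systems is reiteratively recurrent (Theorem~\ref{generic}).

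In Section~\ref{sec:neg}, we prove that both answers are negative for frequent recurrence and for $\mathfrak U$-frequent recurrence. More precisely, for every $q\ge1$ we construct an operator $T$ on $c_0$ such that $T^{\oplus q}$ is frequently recurrent and $T^{\oplus(q+1)}$ is not $\mathfrak U$-frequently recurrent (Theorem~\ref{counter}). Thus $\mathfrak U$-frequent recurrence behaves differently from $\mathfrak U$-frequent hypercyclicity. The main ingredient is a variant of the weight which separates reiterative from $\mathfrak U$-frequent hypercyclicity in \cite{BMPP}. It is large on the differences of return times, although it is large only on sets of small density.

\section{Banach densities and products}\label{sec:pos}

By a \emph{system} we mean a pair $(Z,S)$, where $S$ is a homeomorphism of a non-empty Polish space $Z$. We will repeatedly use the following remark: if $\pi$ is continuous and $\pi\circ S=T\circ\pi$, then $N(\pi(z),U)=N(z,\pi^{-1}(U))$, so that $\pi$ maps $\A$-recurrent points to $\A$-recurrent points.

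\begin{definition}
A system $(Z,S)$ is \emph{reiteratively transitive} if there exists $z\in Z$ such that $\Bd(N(z,U))>0$ for every non-empty open set $U$. Such a point $z$ is also called reiteratively transitive. The system is \emph{uniformly minimal} if for every non-empty open set $U$ there exists $r\ge1$ such that $Z=\bigcup_{0\le f<r}S^{-f}U$.
\end{definition}

The usual natural extension allows us to replace the orbit closure of a recurrent point by such a system.

\begin{proposition}\label{ext}
Let $T$ be a continuous self-map of a complete metric space, $x$ a reiteratively recurrent point and $Y=\overline{\orb(x,T)}$. There exist a reiteratively transitive system $(Z,S)$ and a continuous map $\pi:Z\to Y$ with dense range such that $\pi\circ S=T\circ\pi$. If $x$ is uniformly recurrent, then $(Z,S)$ is moreover uniformly minimal.
\end{proposition}

\begin{proof}
Let $O$ be a non-empty open subset of $Y$ and choose $a$ with $T^ax\in O$. Then $N(x,O)\supset a+N(x,T^{-a}O)$. Hence $N(x,O)$ has positive upper Banach density, and it is syndetic if $x$ is uniformly recurrent. In particular, $T(Y)$ is dense in $Y$. We consider the Polish space
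\[
Z=\{(y_n)_{n\in\Z}\in Y^{\Z}:Ty_n=y_{n+1}\text{ for all }n\},
\]
the shift $S(y_n)_n=(y_{n+1})_n$, the coordinate maps $\pi_m:Z\to Y$, and $\pi=\pi_0$.

We first check that $\pi(Z)$ meets $O$. Since $T(Y)$ is dense, we can choose recursively non-empty open sets $O_n\subset Y$ such that $\overline{O_0}\subset O$, $T(O_{n+1})\subset O_n$ and $\operatorname{diam}T^i(O_n)\le2^{-n}$ for $0\le i\le n$. If $a_n\in O_n$, then for every $m\ge0$ the sequence $(T^{n-m}a_n)_{n\ge m}$ is Cauchy. Its limit $y_{-m}$ satisfies $Ty_{-m-1}=y_{-m}$, and $y_0\in O$. Thus $\pi$ has dense range, and so has each $\pi_m=\pi\circ S^m$.

The sets $\pi_m^{-1}(O)$ form a basis of $Z$, and any two of them can be written as $\pi_m^{-1}(O)$ and $\pi_m^{-1}(O')$ with the same $m$. Since $N(x,O')$ is infinite, there is $n\ge0$ with $O\cap T^{-n}O'\ne\emptyset$, and then $\pi_m^{-1}(O)$ meets $S^{-n}\pi_m^{-1}(O')$. By Baire's theorem, some $z\in Z$ has a dense orbit $\orb(z,S)$. Let $c=\Bd(N(x,O))$. For every $L$, the set
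\[
\{y\in Y:|N(y,O)\cap[0,L[\,|\ge cL\}
\]
is open, and it is non-empty by \eqref{inf}. The orbit of $z$ meets its preimage under $\pi_m$, so that $\Bd(N(z,\pi_m^{-1}(O)))\ge c>0$.

Finally, let $x$ be uniformly recurrent and let $O'$ be a non-empty open set with $\overline{O'}\subset O$. For some $r$, the closed set $\bigcup_{0\le f<r}T^{-f}(\overline{O'})$ contains $\orb(x,T)$ and hence $Y$. It follows that $Z=\bigcup_{0\le f<r}S^{-f}\pi_m^{-1}(O)$.
\end{proof}

\subsection{Products of reiteratively transitive systems}

We need two counting facts. The case $\theta=0$ of the first one is due to Hindman \cite{Hi}, and both are familiar from proofs of Jin's sumset theorem \cite{Jin}. For $A\subset\Z_+$, we put
\[
A_{\theta,L}=\{s\ge0:|A\cap[s,s+L[\,|>\theta L\}.
\]

\begin{lemma}\label{count}
Let $A,B\subset\Z_+$.
\begin{enumerate}
\item[1)] If $0\le\theta<\Bd(A)$, then $\Bd(A_{\theta,L})\to1$ as $L\to\infty$.
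\item[2)] If $\Bd(A)+\Bd(B)>1$, then $B-A\subset\Z$ contains arbitrarily long intervals.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a=\Bd(A)$ and $b=\Bd(B)$.

1) By \eqref{inf}, for every $M$ there is an interval $I$ with $M$ elements such that $|A\cap I|\ge aM$. If $g=|A_{\theta,L}\cap I|/M$, then
\[
L(aM-L)\le\sum_{s\in I}|A\cap[s,s+L[\,|\le gM\alpha_L(A)+(1-g)M\theta L.
\]
Letting $M\to\infty$, we get $\Bd(A_{\theta,L})\ge(a-\theta)/(\alpha_L(A)/L-\theta)$, which tends to $1$.

2) For every $L$, there are $k$ and $l$ such that $A'=A\cap[k,k+L[$ and $B'=B\cap[l,l+L[$ have at least $aL$ and $bL$ elements, respectively. If $0\le t<(a+b-1)L$, the sets $A'+(l-k+t)$ and $B'$ lie in $[l,l+L+t[$, which has fewer than $(a+b)L$ elements. They therefore intersect, and $l-k+t\in B-A$.
\end{proof}

A set $D\subset\Z$ is \emph{thickly syndetic} if $\{n:[n,n+s]\subset D\}$ is syndetic in $\Z$ for every $s\ge0$. The intersection of two such sets $D,D'$ is thickly syndetic. Indeed, every sufficiently long interval contained in $D'$ contains an interval $[n,n+s]\subset D$.

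The next result adapts the proof of topological ergodicity in \cite{BMPP}. Like that proof, it relies on the fact that $A-A$ is syndetic in $\Z$ whenever $\Bd(A)>0$ \cite[Proposition~3.19]{Fu}.

\begin{proposition}\label{sync}
Let $z$ be a reiteratively transitive point of a system $(Z,S)$ and let $O,G$ be open sets such that $\Bd(N(z,O))+\Bd(N(z,G))>1$. Then the set
\[
N(O,G)=\{n\in\Z:S^nO\cap G\ne\emptyset\}
\]
is thickly syndetic.
\end{proposition}

\begin{proof}
Let $s\ge0$. By Lemma~\ref{count}, there are $n\in\Z$, $a_t\in N(z,O)$ and $b_t\in N(z,G)$ such that $b_t-a_t=n+t$ for $0\le t\le s$. The set
\[
W=\bigcap_{t=0}^s\big(S^{-a_t}O\cap S^{-b_t}G\big)
\]
is an open neighbourhood of $z$, so that $A=N(z,W)$ has positive upper Banach density. If $c,c'\in A$, then $S^{a_t+c'}z\in O$ and $S^{b_t+c}z\in G$, and thus $n+t+c-c'\in N(O,G)$. Hence $[n,n+s]+(A-A)\subset N(O,G)$, and $A-A$ is syndetic.
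\end{proof}

A product of reiteratively transitive systems need not have a dense orbit, as the square of an irrational rotation shows. Nevertheless, we have the following result.

\begin{theorem}\label{generic}
Let $(Z,S)$ be the product of a finite or infinite sequence of reiteratively transitive systems $(Z_i,S_i)$. Then the reiteratively recurrent points of $S$ form a comeagre subset of $Z$.
\end{theorem}

\begin{proof}
Let $z_i\in Z_i$ be reiteratively transitive. For an open set $W\subset Z$, we put
\[
R(W)=\{y\in Z:\Bd(N(y,W))>0\}.
\]
We have $S^{-1}R(W)=R(W)$. Moreover, $R(W)$ is a Borel set, since each map $y\mapsto\alpha_L(N(y,W))$ is lower semicontinuous. The main step is to prove that
\begin{equation}\label{nonmeagre}
U\cap R(U)\text{ is not meagre}
\end{equation}
whenever $U=\{y:y_i\in U_i\text{ for }1\le i\le q\}$, with $U_i\subset Z_i$ non-empty and open.

Let $\theta=1-\frac1{2q}$. By Lemma~\ref{count}, applied to the sets $N(z_i,U_i)$ with threshold $0$, there exists $r\ge1$ such that the open sets $V_i=\bigcup_{0\le f<r}S_i^{-f}U_i$ satisfy $\Bd(N(z_i,V_i))>\theta$ for all $i\le q$. We consider the open sets
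\[
G_{i,L}=\{y\in Z_i:|N(y,V_i)\cap[0,L[\,|>\theta L\}.
\]
Since $N(z_i,G_{i,L})=N(z_i,V_i)_{\theta,L}$, a second application of Lemma~\ref{count} gives
\begin{equation}\label{toone}
\Bd(N(z_i,G_{i,L}))\xrightarrow[L\to\infty]{}1.
\end{equation}
Let $V=\{y:y_i\in V_i\text{ for }i\le q\}$ and $G_L=\{y:y_i\in G_{i,L}\text{ for }i\le q\}$.

We claim that for every $L_0$, the open set
\[
\Omega_{L_0}=\bigcup_{L\ge L_0}\bigcup_{n\ge0}S^{-n}G_L
\]
is dense in $Z$. Let $O=\prod_iO_i$ be a non-empty basic open set. Each $N(z_i,O_i)$ has positive upper Banach density. By \eqref{toone}, we can thus choose $L\ge L_0$ such that
\[
\Bd(N(z_i,O_i))+\Bd(N(z_i,G_{i,L}))>1\quad\text{for all }i\le q.
\]
By Proposition~\ref{sync}, the sets $N(O_i,G_{i,L})$, $i\le q$, are thickly syndetic, so they have a common element $n\ge0$. Then $O$ meets $S^{-n}G_L$, which proves the claim.

Let $y$ belong to the comeagre set $\Omega=\bigcap_{L_0}\Omega_{L_0}$. If $S^ny\in G_L$, then for each $i\le q$ fewer than $L/(2q)$ elements of $[n,n+L[$ are outside $N(y_i,V_i)$. More than $L/2$ elements of this interval therefore belong to $N(y,V)$. As $L$ can be arbitrarily large, $\Bd(N(y,V))\ge1/2$.

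For $f\in[0,r[^{\,q}$, let $H_f$ be the homeomorphism of $Z$ which acts as $S_i^{f_i}$ on the coordinate $i\le q$ and as the identity on the other coordinates. It commutes with $S$, and $V=\bigcup_fH_f^{-1}U$. Since $\Bd$ is subadditive, we obtain
\[
\Omega\subset\bigcup_fR(H_f^{-1}U)=\bigcup_fH_f^{-1}R(U).
\]
Hence $R(U)$ is not meagre. As $R(U)\subset\bigcup_{n\ge0}S^{-n}(U\cap R(U))$, we get \eqref{nonmeagre}.

Now let $W$ be any open set. If the Borel set $W\setminus R(W)$ were not meagre, it would be comeagre in some non-empty basic open set $U\subset W$. This contradicts \eqref{nonmeagre}, because $R(U)\subset R(W)$. Finally, if $(W_k)$ is a countable basis of $Z$, every point outside the meagre set $\bigcup_k(W_k\setminus R(W_k))$ is reiteratively recurrent.
\end{proof}

\subsection{Products of uniformly minimal systems}

For uniform recurrence, we apply Baire's theorem inside a minimal subset of a compactification. The argument rests on the classical fact that factor maps between compact minimal systems pull back nowhere dense sets to nowhere dense sets, whose proof we recall.

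\begin{theorem}\label{minimal}
Let $(Z,S)$ be the product of a finite or infinite sequence of uniformly minimal systems $(Z_i,S_i)$. Then the uniformly recurrent points of $S$ are dense in $Z$.
\end{theorem}

\begin{proof}
Let $\iota_i$ be a topological embedding of $Z_i$ into the Hilbert cube $Q$. The map $y\mapsto(\iota_i(S_i^ny))_{n\in\Z}$ embeds $Z_i$ into $Q^{\Z}$ and transforms $S_i$ into the shift. Taking closures, we may assume that $S_i$ is a homeomorphism of a compact metric space $K_i$ in which $Z_i$ is dense and invariant. Since $Z_i$ is Polish, it is a $G_\delta$ subset of $K_i$.

The system $(K_i,S_i)$ is minimal. Indeed, let $O,O'$ be non-empty open subsets of $K_i$ with $\overline{O'}\subset O$. Finitely many sets $S_i^{-f}(\overline{O'})$ cover $Z_i$ and hence $K_i$, so that every orbit meets $O$.

Let $M\subset\prod_iK_i$ be minimal among the non-empty closed sets with $SM=M$. Every non-empty open subset of $M$ has finitely many translates under $S$ which cover $M$. In particular, all points of $M$ are uniformly recurrent. The projections $p_i:M\to K_i$ are onto by minimality of $K_i$. If $C\subset K_i$ is closed and nowhere dense, then $p_i^{-1}(C)$ has empty interior in $M$. Otherwise finitely many translates of $p_i^{-1}(C)$ would cover $M$, and finitely many translates of $C$ would cover $K_i$. Each $p_i^{-1}(Z_i)$ is thus comeagre in $M$, and there exists $y\in M\cap Z$.

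For every sequence of integers $(f_i)$, the point $(S_i^{f_i}y_i)_i$ is the image of $y$ under a homeomorphism commuting with $S$, and it is therefore uniformly recurrent. These points are dense in $Z$, since each $y_i$ has a dense orbit in $Z_i$.
\end{proof}

\subsection{Direct sums and dense subspaces}

We can now answer (P1) and (P2) for reiterative recurrence and for uniform recurrence.

\begin{theorem}\label{sums}
Let $T_1,\dots,T_q$ be continuous self-maps of complete metric spaces. If they are all reiteratively recurrent (resp.\ uniformly recurrent), then so is $T_1\times\dots\times T_q$. In particular, if an operator $T$ on an $F$-space is reiteratively recurrent (resp.\ uniformly recurrent), then so is $T^{\oplus q}$ for every $q\ge1$.
\end{theorem}

\begin{proof}
Let $U_1,\dots,U_q$ be non-empty open sets and let $x_i\in U_i$ be reiteratively (resp.\ uniformly) recurrent for $T_i$. Let $(Z_i,S_i)$ and $\pi_i$ be given by Proposition~\ref{ext}. The open set $\prod_i\pi_i^{-1}(U_i)$ is non-empty. By Theorem~\ref{generic} (resp.\ Theorem~\ref{minimal}), it contains a reiteratively (resp.\ uniformly) recurrent point $y$. The point $(\pi_i(y_i))_i\in\prod_iU_i$ has the same property.
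\end{proof}

\begin{theorem}\label{lineable}
Let $T$ be a reiteratively recurrent (resp.\ uniformly recurrent) operator on a separable $F$-space $X$. There exists a dense $T$-invariant linear subspace $X_0$ such that, for every $q\ge1$, every element of $X_0^q$ is reiteratively recurrent (resp.\ uniformly recurrent) for $T^{\oplus q}$.
\end{theorem}

\begin{proof}
Let $(x_i)_{i\ge1}$ be a dense sequence of reiteratively (resp.\ uniformly) recurrent vectors, and let $(Z_i,S_i)$ and $\pi_i$ be given by Proposition~\ref{ext}. There is a reiteratively (resp.\ uniformly) recurrent point $y\in\prod_iZ_i$ such that each $y_i$ has a dense orbit in $Z_i$. In the first case, this follows from Theorem~\ref{generic}, because the points with dense orbit form a dense $G_\delta$ subset of $Z_i$. In the second case, it follows from Theorem~\ref{minimal}, because all orbits in $Z_i$ are dense. We put
\[
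X_0=\operatorname{span}\{T^n\pi_i(y_i):n\ge0,\ i\ge1\}.
\]
This subspace is invariant, and its closure contains every $x_i$. Each element of $X_0^q$ is the image of $y$ under a map of the form
\[
w\mapsto\Big(\sum_{i=1}^mP_{a,i}(T)\pi_i(w_i)\Big)_{1\le a\le q},
\]
where the $P_{a,i}$ are polynomials. Such a map is continuous and intertwines $\prod_iS_i$ with $T^{\oplus q}$, which gives the result.
\end{proof}

\section{Weighted shifts and frequent recurrence}\label{sec:neg}

The proof of Theorem~\ref{generic} lines up long pieces of orbits, but it gives no control on how late they occur. This is harmless for the upper Banach density. For the ordinary densities, we show that the conclusion of Theorem~\ref{sums} itself fails.

\begin{theorem}\label{counter}
For every $q\ge1$, there exists an operator $T$ on the real or complex space $c_0$ such that
\begin{enumerate}
\item[1)] $T^{\oplus q}$, and hence $T$, is frequently recurrent;
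\item[2)] $T^{\oplus(q+1)}$ is not $\mathfrak U$-frequently recurrent;
\item[3)] every dense linear subspace contains a vector which is not $\mathfrak U$-frequently recurrent for $T$.
\end{enumerate}
\end{theorem}

Our operator acts as the identity on a quotient $E$ of dimension $q+1$, and it tests the component $v\in E$ of a vector against a dense sequence of functionals $(\varphi_j)$. This device goes back to Aug\'e \cite{Au} and was used for plain recurrence in \cite{GLP1,LM}. Here the tests are carried out by weighted shifts. Each $\varphi_j$ is assigned a sequence of time intervals, during which a vector can return with positive density only if $\varphi_j(v)$ is small. As in the examples of Bayart and Ruzsa \cite{BR}, these intervals are placed around the terms of a geometric sequence.

\subsection{Construction of the operator}

Let $E=\K^{q+1}$ with the supremum norm and fix $e\in E$ with $\|e\|=1$. We choose a dense sequence $(\varphi_j)_{j\ge1}$ in the unit sphere of $E^*$ such that
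\begin{equation}\label{phi}
|\varphi_j(e)|\ge2^{-j}\quad\text{for all }j\ge1.
\end{equation}
To obtain it, we start from a dense sequence of norm one functionals which do not vanish at $e$, and we delay its terms by inserting copies of a norm one functional equal to $1$ at $e$.

Every $k\ge1$ can be written uniquely as $k=2^{j-1}(2t-1)$ with $t=2^{p-1}(2u-1)$ and $j,p,u\ge1$. We put $j(k)=j$ and $p(k)=p$. Then $j(k)\le k$ and $p(k)\le k$. Two distinct integers with the same value $j$ differ by at least $2^j$, and for given $j$ and $p$, the set $\{k:j(k)=j,\ p(k)=p\}$ is an infinite arithmetic progression. For $k\ge1$, let
\[
s_k=16^k,\qquad r_k=2^{-j(k)}s_k,\qquad I_k=[s_k-r_k,s_k+r_k].
\]
We have $8k\le8^k\le r_k\le s_k/2$, and the intervals $I_k$ are disjoint. We denote their union by $I$.

The basic weight is $2^{h}$, where
\[
h(i)=\max\big\{0,\ \max_{a,b\ge1}\big(a-|i-b\,10^a|\big)\big\},\qquad i\ge0.
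\]
It is a symmetric version of the weight built in \cite{BMPP} on the intervals $]b\,10^a-a,b\,10^a+a[$. We modify it in two opposite ways:
\begin{align*}
h_0(i)&=\max\{h(i),\ \dist(i,\Z_+\setminus I)\},\\
h_k(i)&=\min\big\{i-j(k),\ \max\{h(i),\ j(k),\ \dist(i,I_k)\}\big\},\qquad k\ge1.
\end{align*}
All these functions are finite and $1$-Lipschitz. Moreover $h_0(0)=0$, and $h_k(0)=-j(k)$ for $k\ge1$. We will use two further properties.

\medskip
\noindent\textbf{Fact 1.} \emph{If $A\subset\Z_+$ and $\{n\in A:h(n)<r\}$ is finite for every $r$, then $\overline d(A)=0$.}

\begin{proof}
Let $r\ge1$. If $n\le M$ and $h(n)\ge r$, then $|n-b\,10^a|<a$ for some $a\ge r$ and $b\ge1$. Since $a\le b\,10^a/2$, we have $b\,10^a\le2M$. There are thus at most $\sum_{a\ge r}2a\cdot2M10^{-a}$ such integers $n$. Hence $\overline d(A)\le4\sum_{a\ge r}a10^{-a}$, which tends to $0$ as $r\to\infty$.
\end{proof}

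\noindent\textbf{Fact 2.} \emph{If $l>k\ge0$ and $|i-s_l|\le r_l/2$, then $h_k(i)\ge2l$.}

\begin{proof}
For $k=0$, we have $h_0(i)\ge\dist(i,\Z_+\setminus I_l)\ge r_l/2\ge2l$. For $k\ge1$, we have $i\ge3s_l/4$, $j(k)\le s_l/4$ and $\max I_k\le s_l/4$. Both $i-j(k)$ and $\dist(i,I_k)$ are therefore at least $s_l/2\ge2l$.
\end{proof}

Let $Y$ be the space of scalar families $y=(y_k(i))_{k,i\ge0}$ such that $2^{-h_k(i)}y_k(i)\to0$ as $k+i\to\infty$, with the norm
\[
\|y\|=\sup_{k,i}2^{-h_k(i)}|y_k(i)|.
\]
The space $X=E\times Y$, with the maximum norm, is isometric to $c_0$. For $k\ge1$, let $f_k=\varphi_{j(k)}$ and let $\xi_k$ be the indicator function of $[s_k/4,\infty[$. We also put $f_0=0$, $\xi_0=0$ and $j(0)=0$. We define
\[
T(v,y)=(v,By+Cv),
\]
where
\[
(By)_k(i)=y_k(i+1)\quad\text{and}\quad (Cv)_k(i)=f_k(v)\big(\xi_k(i+1)-\xi_k(i)\big).
\]
Since each $h_k$ is $1$-Lipschitz, $B$ maps $Y$ into $Y$ and $\|B\|\le2$. The family $Cv$ is supported on the points $(k,s_k/4-1)$, $k\ge1$, its entries are bounded by $\|v\|$, and $h_k(s_k/4-1)\ge s_k/4-1-k\to\infty$. Hence $C:E\to Y$ is bounded, and $T$ is an operator on $X$.

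The orbits of $T$ are best described in other coordinates. For $x=(v,y)\in X$, we put
\[
\tilde x_k(i)=y_k(i)+f_k(v)\xi_k(i).
\]
It follows from the definition of $T$ that
\begin{equation}\label{shift}
\widetilde{(T^nx)}_k(i)=\tilde x_k(n+i).
\end{equation}
Moreover, if $x$ and $w$ have the same component in $E$, then
\begin{equation}\label{norm}
\|x-w\|=\sup_{k,i}2^{-h_k(i)}|\tilde x_k(i)-\tilde w_k(i)|.
\end{equation}

\subsection{Return sets of the operator}

We first exhibit vectors whose returns are rare.

\begin{proposition}\label{bad}
If $x=(e,y)$ and $y_0(0)\ne0$, then $x$ is not $\mathfrak U$-frequently recurrent.
\end{proposition}

\begin{proof}
Let $\delta=\frac12\min\{1,|y_0(0)|\}$ and $R=\{n\ge0:\|T^nx-x\|<\delta\}$. We show that $\overline d(R)=0$.

If $n\in R\setminus I$, then \eqref{shift} and \eqref{norm} at the coordinate $(0,0)$ give $|y_0(n)-y_0(0)|<\delta$, and thus $|y_0(n)|>\delta$. Since $h_0(n)=h(n)$ and $y\in Y$, only finitely many $n\in R\setminus I$ can satisfy a given bound $h(n)<r$.

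Let now $n\in R\cap I_k$ and $j=j(k)$. We put $\varepsilon_k=\sup_i2^{-h_k(i)}|y_k(i)|$, which tends to $0$ as $k\to\infty$. Since $\xi_k(n)=1$ and $\xi_k(0)=0$, the coordinate $(k,0)$ gives
\[
|y_k(n)+\varphi_j(e)-y_k(0)|<\delta2^{-j}.
\]
We have $|y_k(0)|\le\varepsilon_k2^{-j}$. As $n\in I_k$, we also have $h_k(n)\le h(n)+j$ and so $|y_k(n)|\le\varepsilon_k2^{h(n)+j}$. Using \eqref{phi}, we obtain
\begin{equation}\label{detect}
\tfrac12-\varepsilon_k\le\varepsilon_k\,4^{j(k)}\,2^{h(n)}.
\end{equation}

Fix $J\ge1$ and let $I^{(J)}=\bigcup_{j(k)>J}I_k$. By \eqref{detect} and the first step, the set $R\setminus I^{(J)}$ satisfies the assumption of Fact~1, and it thus has density zero. On the other hand, $I_k$ meets $[0,M]$ only if $s_k\le2M$, so that
\[
|I^{(J)}\cap[0,M]|\le\sum_{k:\,s_k\le2M}3\cdot2^{-J}s_k\le12\cdot2^{-J}M.
\]
We conclude that $\overline d(R)\le12\cdot2^{-J}$ for every $J$.
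\end{proof}

In contrast, over the kernel of each $\varphi_j$ we can prescribe an orbit along sets of positive lower density. As in the $\A$-Frequent Hypercyclicity Criterion of \cite{BMPP}, we plant a copy of the target at each return time, and we control the interaction of these copies through the differences of the return times. We say that $u\in Y$ is \emph{$p$-admissible} if $|u_k(i)|\le p$ for all $k,i$, and $u_k(i)=0$ whenever $k\ge p$ or $i\ge p$.

\begin{proposition}\label{good}
Let $j\ge1$. There exist sets $A_p\subset\Z_+$, $p\ge1$, of positive lower density with the following property. For every $v\in\ker\varphi_j$ and every sequence $(u^p)_{p\ge1}$ in which $u^p$ is $p$-admissible, there exists $x=(v,y)\in X$ such that
\begin{equation}\label{visit}
\|T^nx-(v,u^p)\|\le(2p+\|v\|)\,2^{-p}\quad\text{for all }p\ge1\text{ and }n\in A_p.
\end{equation}
\end{proposition}

\begin{proof}
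Let $\Lambda=\{l\ge1:j(l)=j\}$. For $l\in\Lambda$ and $p\ge1$, we put
\[
F_l=10^{3p(l)}\Z\cap[s_l,s_l+r_l/4]\quad\text{and}\quad A_p=\bigcup_{l\in\Lambda,\ p(l)=p}F_l.
\]
For fixed $p$, the indices $l$ in this union form an arithmetic progression, say of difference $\Delta$. For all large such $l$, the set $F_l\subset[0,2s_l]$ has at least $cs_l$ elements, where $c=2^{-j-3}10^{-3p}$. For every large $M$, one of these indices satisfies $2s_l\le M<2\cdot16^\Delta s_l$. Hence $\underline d(A_p)\ge c/(2\cdot16^\Delta)>0$.

\medskip
\emph{Definition of $x$.} Let $w^p=(v,u^p)$. For $k\ge0$, $l\in\Lambda$ with $l>k$, and $m\in F_l$, we call
\[
J(k,m)=[m,m+p(l)+j(k)[
\]
a \emph{block of row $k$ and level $l$}. Since $p(l)+j(k)\le2l\le r_l/4$, we have
\begin{equation}\label{block}
J(k,m)\subset[s_l,s_l+r_l/2].
\end{equation}
We define $x=(v,y)$ by
\[
\tilde x_k(i)=\begin{cases}
\tilde w^{p(l)}_k(i-m)&\text{if $i$ belongs to a block $J(k,m)$ of level $l$},\\
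f_k(v)\xi_k(i)&\text{if $i$ belongs to no block of row $k$}.
\end{cases}
\]
This definition is consistent. Blocks of different levels are disjoint by \eqref{block}. If two distinct blocks of row $k$ and level $l$ overlap and $p=p(l)$, then $p+j(k)>10^{3p}$, so that $k\ge j(k)\ge p$. In this case $u^p_k=0$ and $p+j(k)\le2k\le s_k/4$, and $\tilde w^p_k$ vanishes on $[0,p+j(k)[$. Both blocks then prescribe the value $0$.

The family $y$ vanishes outside the blocks. On a block of level $l$ we have $|y_k(i)|\le l+\|v\|$, and $h_k(i)\ge2l$ by \eqref{block} and Fact~2. Since there are only finitely many blocks of each level, $y\in Y$.

\medskip
\emph{Proof of \eqref{visit}.} Let $n\in F_l$, where $l\in\Lambda$ and $p(l)=p$. By \eqref{shift} and \eqref{norm}, we have to estimate $2^{-h_k(i)}|D|$ for all $k,i\ge0$, where
\[
D=\tilde x_k(n+i)-\tilde w^p_k(i).
\]
By \eqref{block}, $n+i$ belongs to no block of level smaller than $l$.

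Suppose first that $n+i$ belongs to a block of row $k$ and level $l'>l$. Since $l'-l\ge2^j$, we have
\[
n\le2s_l\le2\cdot16^{-2^j}s_{l'}\le r_{l'}/4.
\]
Therefore $|i-s_{l'}|\le r_{l'}/2$ by \eqref{block}, and $h_k(i)\ge2l'$ by Fact~2. As $|D|\le2l'+\|v\|$, we get
\[
2^{-h_k(i)}|D|\le(2l'+\|v\|)4^{-l'}\le(1+\|v\|)2^{-l'}\le(2p+\|v\|)2^{-p}.
\]

From now on, $n+i$ belongs either to a block of row $k$ and level $l$, or to no block of row $k$. Then $|D|\le2p+\|v\|$, and it suffices to prove that $D=0$ or $h_k(i)\ge p$. We distinguish four cases.
\begin{enumerate}
\item Let $k<l$ and $i<p+j(k)$. Then $n+i\in J(k,n)$ and $D=0$.

\item Let $k<l$, $i\ge p+j(k)$ and $n+i\in J(k,m)$ with $m\in F_l$. Then $m>n$ and $i=(m-n)+i'$, where $m-n$ is a positive multiple of $10^{3p}$ and $0\le i'<p+j(k)$. If $j(k)<p$, then $h(i)\ge3p-i'\ge p$. In any case $\max\{h(i),j(k)\}\ge p$ and $i-j(k)\ge p$, so that $h_k(i)\ge p$.

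\item Let $k<l$ and $i\ge p+j(k)$, and suppose that $n+i$ belongs to no block of row $k$. Since $u^p_k(i)=0$, we have
\begin{equation}\label{jump}
D=f_k(v)\big(\xi_k(n+i)-\xi_k(i)\big).
\end{equation}
If $D\ne0$, then $k\ge1$ and $i<s_k/4$. Hence $\dist(i,I_k)\ge s_k/4>i\ge p$ and $i-j(k)\ge p$, so that $h_k(i)\ge p$.

\item Let $k\ge l$. Row $k$ has no block of level $l$, and $u^p_k=0$ because $k\ge p$. Thus \eqref{jump} holds again. If $k=l$, then $f_k(v)=\varphi_j(v)=0$ and $D=0$. If $k>l$ and $D\ne0$, then $s_k/4-n\le i<s_k/4$, where $n\le2s_l\le s_k/8$. Hence $i-j(k)\ge s_k/8-k\ge k\ge p$ and $\dist(i,I_k)\ge s_k/4\ge p$, so that $h_k(i)\ge p$.
\end{enumerate}
This proves \eqref{visit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
1) Let $j\ge1$ and $v_1,\dots,v_q\in\ker\varphi_j$. The set
\[
\Phi=(\{v_1\}\times Y)\times\dots\times(\{v_q\}\times Y)
\]
is invariant under $T^{\oplus q}$. Fix a countable dense subset of $Y^q$ whose members have finitely supported entries. Each such entry is $p$-admissible for all large $p$. Inserting zeros when necessary, we can thus find a sequence $(u^{p,1},\dots,u^{p,q})_{p\ge1}$, with each $u^{p,a}$ $p$-admissible, in which every member of this dense set occurs infinitely often. Let $x_a$ be the vector given by Proposition~\ref{good} for $v_a$ and $(u^{p,a})_p$.

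The sets $A_p$ do not depend on $a$. By \eqref{visit}, the orbit of $(x_1,\dots,x_q)$ therefore visits every non-empty relatively open subset of $\Phi$ along a set of positive lower density. This orbit is then dense in $\Phi$ and consists of frequently recurrent points.

It remains to see that $\bigcup_j(\ker\varphi_j)^q$ is dense in $E^q$. Since $\dim E=q+1$, any $v_1,\dots,v_q\in E$ are annihilated by some $\varphi$ of norm one. Choose $v_0$ with $\varphi(v_0)=1$. Along a subsequence such that $\varphi_j\to\varphi$, the vectors
\[
v_a-\frac{\varphi_j(v_a)}{\varphi_j(v_0)}\,v_0\in\ker\varphi_j
\]
converge to $v_a$. Hence $T^{\oplus q}$ is frequently recurrent.

2) Let $\Omega$ be the set of $(x_0,\dots,x_q)\in X^{q+1}$ such that the components of the $x_a$ in $E$ form a basis of $E$, and such that the unique combination $\sum_a\lambda_ax_a$ of the form $(e,y)$ satisfies $y_0(0)\ne0$. This set is non-empty and open. If a point of $\Omega$ were $\mathfrak U$-frequently recurrent for $T^{\oplus(q+1)}$, then every linear combination of its entries would be $\mathfrak U$-frequently recurrent for $T$. This contradicts Proposition~\ref{bad}.

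3) The map $(v,y)\mapsto(v,y_0(0))$ is a continuous linear surjection of $X$ onto the finite-dimensional space $E\times\K$. Its restriction to a dense linear subspace is still onto. Such a subspace thus contains a vector $(e,y)$ with $y_0(0)=1$, and Proposition~\ref{bad} applies.
\end{proof}

By the results of \cite{GL} recalled in the Introduction, no operator on a reflexive Banach space satisfies 1) and 2). On the other hand, the example extends to many non-reflexive spaces.

\begin{corollary}
Theorem~\ref{counter} holds on every separable Banach space containing an isomorphic copy of $c_0$.
\end{corollary}

\begin{proof}
By Sobczyk's theorem \cite{So}, a copy of $c_0$ in a separable Banach space is complemented. We take the direct sum of $T$ with the identity on a complement. Property 1) is clearly preserved, and 2) and 3) follow by projecting onto $c_0$.
\end{proof}

Theorem~\ref{sums} shows that the loss of recurrence in Theorem~\ref{counter} cannot go further down our list, since all direct sums of copies of $T$ are reiteratively recurrent. We finally note that $T$ is not cyclic, because it has the identity of $E$ as a quotient. We do not know whether a frequently recurrent operator whose square $T\oplus T$ is not $\mathfrak U$-frequently recurrent can be hypercyclic.

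\end{document}
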